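\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\G}{{\mathcal G}}

\begin{document}
\title{Capacity, individual synthesis and linear operator equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shulman and Turowska obtained synthesis, ascent and Fuglede--Weiss theorems
for multiplication operators whose normal coefficients have a joint spectrum
of finite Hausdorff measure. We show that zero Riesz capacity suffices. For
several classes of compact spaces, including all subsets of the line and all
ultrametric spaces, we prove that it is also necessary. In particular,
$t^{1/2}\log^{\beta}(e/t)$ is an admissible modulus of continuity in the
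Beurling--Pollard theorem for Varopoulos algebras exactly when $\beta\le1/2$.
\end{abstract}

\section{Introduction}
The starting point of this paper is the study in \cite{ST2} of the operators
$$\Delta(T)=\sum_kB_kTA_k,\qquad \tilde\Delta(T)=\sum_kB_k^*TA_k^*,$$
where ${\mathbb A}=\{A_k\}$ and ${\mathbb B}=\{B_k\}$ are commutative families
of normal operators. Suppose that the joint spectrum of ${\mathbb A}$ has
dimension at most $2$. It is shown there that the space
${\mathcal E}_\Delta(0)=\{T:\|\Delta^m(T)\|^{1/m}\to0\}$ equals $\ker\Delta$,
that $\|\Delta(T)\|_2=\|\tilde\Delta(T)\|_2$, and that the corresponding
function in the Varopoulos algebra $V(X,Y)=C(X)\hat\otimes C(Y)$ admits
spectral synthesis (Theorem~10.3, Corollary~9.5, Theorem~11.1). For finite
families and dimension at most $2n$ one has
${\mathcal E}_\Delta(0)=\ker\Delta^n$ (Corollary~10.4).

The strongest later results known to us are in \cite{ST3}. There the finiteness
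of the families is removed, and a Beurling--Pollard theorem is proved: if $X$
has dimension at most $2\rho$, $E\subset X\times Y$ is closed with sections
$E^y$, and $F\in V(X,Y)$ satisfies
\begin{equation}\label{bp}
|F(x,y)|\le C\,d(x,E^y)^\rho,
\end{equation}
then $F$ belongs to $J(E)$, the closure of the functions vanishing near $E$.
Varopoulos \cite{V} had treated tori above the critical exponent and given
counterexamples below it. In \cite{ST2}, dimension at most $s$ means by
definition that the $s$-dimensional Hausdorff measure is finite, and the proof
in \cite{ST3} uses the same property. Our purpose is to replace it by a weaker
condition which is exact.

Section~2 contains the facts on capacities and multipliers that we need. In
Section~3 we prove that if the spectral measure of ${\mathbb A}$ is carried by
a set of zero $2n$-capacity, then
$${\mathcal E}_\Delta(0)=\ker\Delta^n\quad\text{and}\quad
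\|\Delta^n(T)\|_2=\|\tilde\Delta^n(T)\|_2\ \text{ for every bounded }T$$
(Corollary~\ref{normal}). We also prove that (\ref{bp}) implies $F\in J(E)$
whenever $X$ has zero $2\rho$-capacity. This covers all sets of $\sigma$-finite
Hausdorff measure and some that are larger by a logarithm. The proof turns the
Beurling--Pollard $L_2$-estimate into a Hardy inequality around each point.
Energy conditions occur in a related problem, diagonalization modulo normed
ideals, in the work of David and Voiculescu \cite{DV}.

Sections~4 and~5, the larger part of the paper, deal with the converse. From an
arbitrary measure of finite energy on a monotone metric space we construct $F$
and $T$ with $F^2\cdot T=0\ne F\cdot T$. As in Malliavin's theorem \cite{M},
$T$ plays the part of $\delta'(F)$. Here it is the limit of a martingale,
arranged so that nothing is lost against the energy condition.

In Section~6 the two directions are combined (Theorem~\ref{main}). For monotone
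spaces, for subsets of ${\mathbb R}^N$ when $\rho<1/2$, and for all spaces of
Hausdorff dimension other than $2\rho$, the Beurling--Pollard theorem holds if
and only if the $2\rho$-capacity vanishes. When $\rho<1$ or the space is
ultrametric, the same condition characterizes synthesis, the Fuglede theorem
and the Fuglede--Weiss theorem for $\rho$-H\"older functions. We do not settle
necessity for the remaining spaces of dimension exactly $2\rho$.

\section{Capacities and multiplication operators}
Let $d$ be a separable Borel pseudometric on a standard Borel space $X$. The
{\it $s$-energy} of a finite measure $\sigma$ is
$\iint d(x,z)^{-s}d\sigma\,d\sigma$, where $0^{-s}=\infty$. A Borel set has
{\it zero $s$-capacity} if it carries no non-zero measure of finite $s$-energy.
We call $\mu$ {\it $s$-polar} if its restriction to every set of positive
measure has infinite $s$-energy. A measure carried by a set of zero
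$s$-capacity is $s$-polar. The following tests are classical.

\begin{lemma}\label{test}
A Borel set has zero $s$-capacity in each of the following cases:

(i) its $s$-dimensional Hausdorff measure is $\sigma$-finite;

(ii) it can be covered by $N(r)$ sets of diameter at most $r$, where
$\int_0^1N(r)^{-1}r^{-s-1}dr=\infty$.
\end{lemma}
\begin{proof}
Let the set carry a measure $\sigma\neq0$ of finite energy. In case (i),
Egorov's theorem gives a set $Z$ of finite Hausdorff measure with
$\sigma(Z)>0$, on which
$\int_{d(x,z)\le r}d(x,z)^{-s}d\sigma(z)\le\varepsilon(r)\to0$ uniformly. A set
of diameter $r$ meeting $Z$ then has measure at most $\varepsilon(r)r^s$, which
forces $\sigma(Z)=0$. In case (ii),
$(\sigma\times\sigma)\{d\le r\}\ge\|\sigma\|^2/N(r)$ by the Cauchy--Schwarz
inequality, so the energy is infinite.
\end{proof}

For instance, (ii) applies to a homogeneous Cantor set in ${\mathbb R}^3$ with
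$N(r)\asymp r^{-2}\log(e/r)$, whose two-dimensional measure is not
$\sigma$-finite.

Let $(X,\mu)$, $(Y,\nu)$ be standard finite measure spaces. By $V^\infty(X,Y)$
we mean the algebra of functions $F(x,y)=\sum_kf_k(x)g_k(y)$, where $f=(f_k)$
and $g=(g_k)$ are bounded Borel maps into $l_2$. It acts on bounded operators
$T:L_2(\mu)\to L_2(\nu)$ by $F\cdot T=\sum_kg_kTf_k$, with norm at most
$\sup\|f\|\sup\|g\|$ \cite[Section~5]{ST2}. On Hilbert--Schmidt operators this
is multiplication of the kernel by $F$. For other operators we put
$\|T\|_2=\infty$.

All compact spaces below are metrizable. An operator $T$ is {\it supported} in
$E$ if $\chi_\beta T\chi_\alpha=0$ for every Borel rectangle $\alpha\times\beta$
disjoint from $E$. We use the following criterion
(\cite[Sections~3 and~4]{ST2}, \cite[proof of Theorem~2]{ST3}): for closed $E$
and $F\in V(X,Y)$,
\begin{equation}\label{crit}
F\in J(E)\iff F\cdot T=0\text{ for all $\mu,\nu$ and all $T$ supported in $E$.}
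\end{equation}
One says that $F$ {\it admits spectral synthesis} if $F\in J(F^{-1}(0))$.

Given a Borel function $\Phi\ge0$ on $X\times Y$, we say that $T$ {\it has
kernel $K$ on $\{\Phi>0\}$} if $\chi_\beta T\chi_\alpha$ is the Hilbert--Schmidt
operator with kernel $K\chi_{\alpha\times\beta}$ whenever
$\inf_{\alpha\times\beta}\Phi>0$.

\begin{lemma}\label{local}
Let $F\in V^\infty(X,Y)$. If $F^n\cdot T$ is a Hilbert--Schmidt operator with
kernel $K$, then $T$ has kernel $K/F^n$ on $\{|F|>0\}$. If
$\|F^m\cdot T\|^{1/m}\to0$, then $T$ has kernel $0$ there.
\end{lemma}
\begin{proof}
Let $|F|\ge c>0$ on $\alpha\times\beta$. Split $\alpha$ into countably many
Borel sets $\alpha_i$ on which $f$ oscillates by at most $c/(2\sup\|g\|)$, and
pick $x_i\in\alpha_i$. The function $F(x,y)/F(x_i,y)-1$ has norm at most $1/2$
in $V^\infty(\alpha_i,\beta)$, so $F$ is invertible in that algebra. This gives
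both assertions on each $\alpha_i\times\beta$, and hence on
$\alpha\times\beta$.
\end{proof}

\section{Linear operator equations on sets of zero capacity}

\begin{theorem}\label{hardy}
Let $\mu$ be $2\rho$-polar, and let $\Phi\ge0$ be a Borel function with
$|\Phi(x,y)-\Phi(z,y)|\le d(x,z)$. Suppose that $T$ has kernel $K$ on
$\{\Phi>0\}$ and $\Phi^\rho K\in L_2(\mu\times\nu)$. If $G\in V^\infty(X,Y)$ and
$|G|\le\Phi^\rho$, then $G\cdot T$ is the Hilbert--Schmidt operator with kernel
$GK$.
\end{theorem}
\begin{proof}
Write $G=\sum f_kg_k$, fix $\eta\in L_2(\nu)$ and put $u_k=T^*(\bar g_k\eta)$.
As $\sum\|u_k\|^2<\infty$, we may assume that $(u_k(x))\in l_2$ for all $x$.
Set $h(x,z)=\sum_k\overline{f_k(z)}u_k(x)$. Then
$h(\cdot,z)=T^*(\overline{G(z,\cdot)}\eta)$ for each $z$, and
$h(x,x)=((G\cdot T)^*\eta)(x)$ almost everywhere. We must show that
$$w(x)=h(x,x)-\int\overline{K(x,y)G(x,y)}\,\eta(y)\,d\nu(y)$$
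vanishes almost everywhere.

Let $\lambda(x,z)$ be the least number $2^m$, $m\in{\mathbb Z}$, with
$2^m\ge2d(x,z)$, and let $\lambda(x,z)=0$ if $d(x,z)=0$. Put
$$v(x,z)=h(x,z)-\int_{\Phi(z,y)>\lambda(x,z)}
\overline{K(x,y)G(z,y)}\,\eta(y)\,d\nu(y).$$
On the domain of integration $\Phi(x,y)\ge\Phi(z,y)/2>0$. So the integrand is
dominated by $2^\rho\Phi(x,y)^\rho|K(x,y)\eta(y)|$, which is integrable in $y$
for almost every $x$. For these $x$, dominated convergence gives
\begin{equation}\label{limit}
v(x,z)\to w(x)\quad\text{as}\quad d'(x,z):=d(x,z)+\|f(x)-f(z)\|\to0 .
\end{equation}

Now fix $z$. On $\alpha_m=\{x:\lambda(x,z)=2^m\}$ the definition of $K$ gives,
almost everywhere,
$$v(\cdot,z)=T^*\eta_m,\qquad
\eta_m=\overline{G(z,\cdot)}\,\eta\,\chi_{\{\Phi(z,\cdot)\le2^m\}}.$$
On $\{x:d(x,z)=0\}$ it gives $v(\cdot,z)=\lim_{m\to-\infty}T^*\eta_m=0$. Since
$d(x,z)>2^{m-2}$ on $\alpha_m$, we obtain, with $0/0=0$,
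\begin{equation}\label{H}
\int\frac{|v(x,z)|^2}{d(x,z)^{2\rho}}\,d\mu(x)
\le\|T\|^2\int_{\Phi(z,y)>0}|\eta(y)|^2
\sum_{2^m\ge\Phi(z,y)}\Big(\frac{\Phi(z,y)}{2^{m-2}}\Big)^{2\rho}d\nu(y)
\le C_\rho\|T\|^2\|\eta\|^2.
\end{equation}

Suppose that $w\ne0$. By (\ref{limit}) there are $\varepsilon>0$ and a set of
positive measure, each point $x$ of which satisfies $|v(x,z)|\ge\varepsilon$
for almost all $z$ with $d'(x,z)<\varepsilon$. As $d'$ is separable, this set
contains a set $Z$ of positive measure and $d'$-diameter less than
$\varepsilon$. Thus $|v|\ge\varepsilon$ almost everywhere on $Z\times Z$.
Integrating (\ref{H}) over $z\in Z$, we find that $\mu|_Z$ has finite
$2\rho$-energy, a contradiction.
\end{proof}

\begin{theorem}\label{power}
Let $F\in V^\infty(X,Y)$ satisfy $|F(x,y)-F(z,y)|\le Cd(x,z)$, and let $\mu$ be
$2n$-polar. Then

(i) $\|F^m\cdot T\|^{1/m}\to0$ if and only if $F^n\cdot T=0$;

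(ii) $\|G\cdot T\|_2\le\|F^n\cdot T\|_2$ for all bounded $T$ and all
$G\in V^\infty(X,Y)$ with $|G|\le|F|^n$. In particular,
$\|\bar F^n\cdot T\|_2=\|F^n\cdot T\|_2$.
\end{theorem}
\begin{proof}
Rescale $d$ so that $C=1$, and apply Lemma~\ref{local} and Theorem~\ref{hardy}
with $\Phi=|F|$, $\rho=n$. For the last equality, interchange $F$ and $\bar F$.
\end{proof}

Let ${\mathbb A}$, ${\mathbb B}$ be finite or countable commutative families of
normal operators on separable Hilbert spaces, with $\sum\|A_k\|^2<\infty$ and
$\sum\|B_k\|^2<\infty$. On the joint spectrum $\sigma({\mathbb A})\subset l_2$
consider the pseudometric
$$d_\Delta(x,z)=\Big\|\sum_k(x_k-z_k)B_k\Big\|\le C\|x-z\|_{l_2}.$$

\begin{cor}\label{normal}
Suppose that the spectral measure of ${\mathbb A}$ is carried by a set of zero
$2n$-capacity for the $l_2$-metric, or merely for $d_\Delta$. Then
${\mathcal E}_\Delta(0)=\ker\Delta^n$, and
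$\|\Delta^n(T)\|_2=\|\tilde\Delta^n(T)\|_2$ for every bounded $T$.
\end{cor}
\begin{proof}
Realize the two families as multiplications by the coordinate functions, for
finite measures on $X=\sigma({\mathbb A})\times{\mathbb N}$ and
$Y=\sigma({\mathbb B})\times{\mathbb N}$. Lift $d_\Delta$ to $X$. A restriction
of $\mu$ of finite energy would project to a measure of finite energy on the
given set, so $\mu$ is $2n$-polar. Now use Theorem~\ref{power} with
$F=\sum x_ky_k$.
\end{proof}

\begin{cor}\label{BP}
Let $X$ be a compact metric space of zero $2\rho$-capacity. If
$E\subset X\times Y$ is closed and $F\in V(X,Y)$ satisfies (\ref{bp}), then
$F\in J(E)$.
\end{cor}
\begin{proof}
The function $\Phi(x,y)=\min(1,d(x,E^y))$ is lower semicontinuous, and
$|F|\le C\Phi^\rho$. An operator supported in $E$ has kernel $0$ on
$\{\Phi>0\}$. Apply Theorem~\ref{hardy} and (\ref{crit}).
\end{proof}

\section{Monotone spaces and a random function}
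A metric space $S$ is {\it monotone} \cite{NZ} if, for some linear order and
some $c\ge1$, one has $d(x,x')\le c\,d(z,z')$ whenever $z\le x\le x'\le z'$.
Subsets of the line with a metric $\omega(|x-x'|)$, $\omega$ increasing, are
monotone. So are compact ultrametric spaces, ordered lexicographically.

In this section and the next, $X$ is a compact metric space, $S\subset X$ is
compact and monotone, and $\mu$ is a probability measure on $S$ of finite
$2\rho$-energy. We put
$$r_j=60^{-j},\qquad N_j=r_j^{-2},\qquad\delta_j=r_j^{1/\rho}.$$
Constants $C$ do not depend on $j$ or on the points considered.

The function $F$ will be a sum of sparse random bumps of height about $r_j$.
Many distant bumps will share a random sign, which puts $F$ in the Varopoulos
algebra. The predecessors and successors of two such bumps will nevertheless be
chosen by independent variables, which will make $T$ bounded.

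As in \cite{KMZ}, we use the map $\tau(x)=\mu\{z\in S:z\le x\}$. Closed order
intervals are closed sets, $\mu$ has no atoms, and
$|\tau(x)-\tau(x')|\le\mu(B(x,c\,d(x,x')))$. Hence $\tau$ is continuous and
carries $\mu$ to Lebesgue measure on $[0,1]$.

\begin{lemma}\label{part}
For all large $j$ there are nested finite partitions $\D_j$ of $[0,1]$ into
dyadic intervals, called cells, with the following properties. Here $Q_j(t)$ is
the cell of $\D_j$ containing $t$.

(a) $\sum_jN_j|Q_j(t)|<\infty$ almost everywhere, and
$N_j|Q_j(t)|\ge1/(3j^2)$ everywhere.

(b) $1/21600\le|Q_{j+1}(t)|/|Q_j(t)|\le1/10$, and the lengths of adjacent cells
of $\D_j$ differ by a factor of at most $2$.

(c) If $x,x'\in S$ and $d(x,x')\le4\delta_j$, then $\tau(x)$ and $\tau(x')$ lie
in equal or adjacent cells of $\D_j$.
\end{lemma}
\begin{proof}
Take a maximal subset of $S$ with mutual distances greater than $4c\delta_j$.
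It cuts $S$ into order intervals. Let ${\mathcal C}_j$ be the corresponding
sequence of closed, possibly degenerate, subintervals of $[0,1]$. Each order
interval is covered by the balls of radius $4c^2\delta_j$ about the net points
bounding it. Therefore
$$\sum_jN_j\sum_{I\in{\mathcal C}_j}|I|^2
\le2\sum_j\delta_j^{-2\rho}(\mu\times\mu)\{d\le8c^2\delta_j\}<\infty.$$
In particular $|I|\le Cr_j$ for $I\in{\mathcal C}_j$. Define
$$w_j(t)=\max\Big\{\frac1{j^2N_j},\ \sup_{i\ge j,\ I\in{\mathcal C}_i}
\big(10\cdot30^{i-j}|I|-\tfrac12{\rm dist}(t,I)\big)\Big\}.$$
These functions are finite and $\frac12$-Lipschitz, and $w_{j+1}\le w_j/30$.
The positive part of the term indexed by $I$ has integral at most
$C\,900^{i-j}|I|^2$, and $N_j900^{i-j}=4^{j-i}N_i$. So
$\sum N_j\int w_j<\infty$. Let $h_1=w_1$ and $h_{j+1}=\max(w_{j+1},h_j/7200)$.
Then $h_j$ is $\frac12$-Lipschitz, $h_j/7200\le h_{j+1}\le h_j/30$ and
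$\sum N_j\int h_j<\infty$.

Let $\D_j$ consist of the maximal dyadic intervals $Q$ with $|Q|\le\inf_Qh_j$.
For large $j$, maximality gives $|Q|\le h_j\le3|Q|$ on $\overline Q$, and (a),
(b) follow. In (c), at most one net point lies between $x$ and $x'$. So their
images lie in $I\cup I'$ for consecutive $I,I'\in{\mathcal C}_j$, say with
$|I|\ge|I'|$. On this union $h_j\ge9|I|$, so it contains no cell.
\end{proof}

For $Q\in\D_j$ let $\hat Q$ be the union of $Q$ and the adjacent cells of
$\D_j$. The {\it children} of $Q$ are the cells of $\D_{j+1}$ inside it. Define
$\kappa$ by letting $(1+\kappa)^{-1}$ be the probability that a sum of $120$
independent random signs vanishes. Fix $\theta$ so that $1/\theta$ is an
integer and
$$1/\theta\ge21600,\qquad27\theta(1+\kappa)^3\le1.$$
For $Q\in\D_j$ let $k(Q)$ be the least integer $k\ge2$ with
$\theta^k\le N_j|Q|$, and put $q(Q)=\theta^{k(Q)}$, $n(Q)=j-k(Q)$. Then
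\begin{equation}\label{q}
\theta^2\min(1,N_j|Q|)\le q(Q)\le N_j|Q|,\qquad
q(Q)^{-1}\le Cj^2,\qquad k(Q)\le C\log j.
\end{equation}
Write $q_j(t)$, $n_j(t)$ for the values at $Q_j(t)$. In passing to a child,
$N_j|Q|$ is multiplied by a number in $[1/6,360]$. Consequently
\begin{equation}\label{n}
0\le n_{j+1}(t)-n_j(t)\le2,\qquad
n(Q)-n(Q')\ge\lfloor(j-i-1)/2\rfloor,
\end{equation}
the latter for $Q\in\D_j$, $Q'\in\D_i$, $i<j$, with
$\hat Q\cap\hat Q'\neq\emptyset$. Indeed, in that case
$N_i|Q'|/(N_j|Q|)\le4\cdot6^{j-i}\le\theta^{-(j-i+1)/2}$.

\medskip\noindent{\it Colours and active cells.}
Put $\ell_i=\lfloor\log^2i\rfloor$. For large $i$ choose successively sets of
$\ell_i$ integers in $[1,\sqrt i]$, each disjoint from the $\ell_i$ preceding
sets. The {\it colour} $z_i(t)\in\{0,\dots,2^{\ell_i}-1\}$ is formed by the
binary digits of $t$ whose positions belong to the $i$-th set. For large $i$ it
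is constant on the cells of $\D_{i-1}$.

Let $\xi_{i,z}$ be independent random variables, uniform on
$\{1,\dots,1/\theta\}$. Number the children of each cell $1,2,\dots$ from left
to right, and let $e_i(t)$ be the number of $Q_i(t)$. This cell is
{\it selected} if $e_i(t)=\xi_{i,z_i(t)}$; let $U_i(t)$ be the indicator of this
event. Every cell has at most one selected child. A cell $Q\in\D_j$ is
{\it active} if $U_i=1$ on $Q$ for all $n(Q)<i\le j$. This has probability
$q(Q)$. An active cell and its parent are both selected.

\medskip\noindent{\it Lines and signs.}
Let $p$ be a prime with $2^{\ell_{j+1}}<p\le2^{\ell_{j+1}+1}$. To $Q\in\D_j$,
with $n=n(Q)$, attach
$$\text{its {\it type} }\big(|Q|,(e_i,z_i)_{n<i\le j}\big)\quad
\text{and its {\it triple} }(z_{n-1},z_n,z_{j+1})\in{\mathbb F}_p^3.$$
Give the cells with a common type and triple the {\it ranks} $1,2,\dots$. For
$1\le a\le120$, an {\it $a$-line} of level $j$ is a class of cells of $\D_j$
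having the same type and rank, and triples in the same coset of
${\mathbb F}_p(1,a,a^2)$. For large $j$ we have $p>120$, and therefore:
\begin{itemize}
\item[(L1)] the cells of a line are either all active or all inactive;
\item[(L2)] the triples of distinct cells of a line differ in every coordinate;
\item[(L3)] two distinct cells lie on a common $a$-line for at most one $a$.
\end{itemize}
For every $j$ and $a$, give each $a$-line of level $j$ a random sign. These
signs are independent of one another and of the $\xi_{i,z}$. Each cell $Q$ thus
has $120$ independent signs; let $g(Q)$ be their sum. Let $(Y_0,\P)$ be the
compact product space on which all these variables are the coordinates.

\medskip\noindent{\it The function.}
Take $j_0$ so large that everything said for large indices holds from $j_0/3$
on, and that $n(Q)-1>j/2$ for $Q\in\D_j$, $j\ge j_0$. Enlarging $j_0$, we find a
Borel set $\Omega\subset[0,1]$ of positive measure whose points $t$ satisfy:
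\begin{itemize}
\item[(G1)] $\sum_{j\ge j_0-2}N_j|Q_j(t)|\le\theta$;
\item[(G2)] for $j\ge j_0-2$, all colours $z_i$ with $i\le3j$ are constant on
the union of the cells of $\D_j$ at most two steps from $Q_j(t)$.
\end{itemize}
Here (G1) comes from Lemma~\ref{part}(a), while (G2) fails for a given $j$ on a
set of measure at most $C2^{\sqrt{3j}}10^{-j}$.

For $Q\in\D_j$ and $x\in X$, let $\varphi_Q(x)$ be the number
$2-d(x,\tau^{-1}Q)/\delta_j$ truncated to $[0,1]$. By Lemma~\ref{part}(c), at
most two of these functions are non-zero at any point. Put
$$G_j(x,y)=r_j\sum_{Q\in\D_j\ {\rm active}}g(Q)\varphi_Q(x),\qquad
F_j=\sum_{i=j_0}^jG_i,\qquad F=\sum_{i\ge j_0}G_i.$$

\begin{lemma}\label{inV}
There are closed sets $Y\subset Y_0$, of probability arbitrarily close to $1$,
such that $F_j\to F$ in $V(X,Y)$. If $\rho<1$, then
\begin{equation}\label{hol}
|F(x,y)-F(x',y)|\le Cd(x,x')^\rho.
\end{equation}
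\end{lemma}
\begin{proof}
Fix $j$, $a$ and a cell length $w$; this fixes $k$ and $n$. For large $j$ the
colours $z_{n-1},\dots,z_{j+1}$ use disjoint sets of digits, so no rank exceeds
$w^{-1}\prod_{i=n-1}^{j+1}2^{-\ell_i}$. There are at most
$\theta^{-k}\prod_{i=n+1}^j2^{\ell_i}$ types and $p^2$ cosets, and each line is
active with probability $\theta^k$. Since $\ell_{n-1}\ge\ell_{j+1}-1$ for large
$j$, the expected number of active lines with these parameters is at most
$C2^{-\ell_j}/w$. Summing over $a$ and over dyadic $w\ge1/(3j^2N_j)$ gives at
most $Cj^2N_j2^{-\ell_j}$.

Let $Y$ be the closed set on which, for every $j\ge j_0$, at most
$Lj^4N_j2^{-\ell_j}$ lines of level $j$ are active. By Markov's inequality
$\P(Y)\ge1-C/L$. Grouping the terms of $G_j$ by lines $l$, we have
$G_j=r_j\sum_lu_l(x)v_l(y)$. Here $u_l=\sum_{Q\in l}\varphi_Q$, and $v_l$ is the
sign of $l$ if $l$ is active and $0$ otherwise. Grothendieck's inequality gives
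$$\|G_j\|_{V(X,Y)}\le Cr_j\sup_X\Big(\sum_lu_l^2\Big)^{1/2}
\sup_Y\Big(\sum_lv_l^2\Big)^{1/2}\le C\sqrt L\,j^22^{-\ell_j/2},$$
which is summable. Finally,
$|G_j(x,y)-G_j(x',y)|\le C\delta_j^\rho\min(1,d(x,x')/\delta_j)$, and summation
gives (\ref{hol}) when $\rho<1$.
\end{proof}

\section{A solution of the equation $F^2\cdot T=0$}
Functions of $t\in[0,1]$ will also be regarded as functions on $S$, by
composition with $\tau$. We write $\E$ for integration over $Y_0$, $\Pi_j$ for
averaging over the cells of $\D_j$, and $\Omega_j$ for the union of the cells
of $\D_j$ meeting $\Omega$. Let $\G_j$ be the $\sigma$-algebra generated by the
$\xi_{i,z}$ with $i\le j$ and the signs of levels at most $j$.

For $v=0,\pm2,\pm120$ put $a_v(Q)=\chi_{\{g(Q)=v\}}/\P(g(Q)=v)$. As a multilinear
polynomial in the signs of $Q$,
\begin{equation}\label{walsh}
a_v(Q)=1+\frac v{120}\,g(Q)+(\text{terms of degree at least }2).
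\end{equation}
Changing all signs turns $a_v$ into $a_{-v}$, and $\E a_0(Q)^2=1+\kappa$. By
(L3), a monomial of degree at least $2$ in the signs of $Q$ is orthogonal to
every monomial in the signs of another cell. For $j\ge j_0$ define
$$M_j(t)=\prod_{Q\in\D_j\ {\rm active},\ t\in\hat Q}a_0(Q),\qquad
W_j=\prod_{j_0\le i<j}M_i.$$
By Lemma~\ref{part}(c), for $x\in S$,
\begin{equation}\label{mask}
M_j(x,y)\ne0\ \Longrightarrow\ G_j(\cdot,y)=0\text{ on }B(x,\delta_j).
\end{equation}

Distinct cells at most two steps apart have different numbers $e_j$, since each
parent has at least ten children. So by (G2), for $t\in\Omega_{j-2}$ at most one
cell $Q\in\D_j$ with $t\in\hat Q$ is selected. Let $\pi_j(t)\in\{0,1\}$ be the
number of such cells that are active.

\begin{lemma}\label{moment}
For $t\in\Omega_{j-2}$ we have $\E(W_j(t)^2\mid Q_j(t)\text{ is active})\le C$
and $\E W_j(t)^2\le C$.
\end{lemma}
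\begin{proof}
Put $\Lambda_j=\prod_{j_0\le i\le j}(1+\kappa\pi_i(t))$. Integrating $W_j(t)^2$
over the signs gives $\Lambda_{j-1}$. Let $\gamma_j$ be the maximum of
$\E(\Lambda_j\mid Q\text{ active})$ over $Q\in\D_j$ with $t\in\hat Q$. By
telescoping,
$$\Lambda_j\le(1+\kappa)^3\Big(1+\sum_{i\le j-3}\pi_i\Lambda_i\Big).$$
By (G2), all the events involved depend on the single independent sequence
$\xi_{m,z_m(t)}$. Let $Q'\in\D_i$, $i\le j-3$, $t\in\hat Q'$. Activity of $Q'$
prescribes the terms with $n(Q')<m\le i$, and activity of $Q$ those with
$n(Q)<m\le j$. As $n(Q)\ge n(Q')$, the mean of $\Lambda_i$ given both events, if
they are compatible, equals its mean given the first, and so is at most
$\gamma_i$. Also, by (\ref{n}),
$$\P(Q'\text{ active}\mid Q\text{ active})\le
q(Q')+\theta^{\lfloor(j-i-1)/2\rfloor}.$$
By (\ref{q}) and (G1), the sum of these bounds over $i$ and $Q'$ is at most
$5\theta+6\theta/(1-\theta)\le12\theta$. Thus
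$\gamma_j\le(1+\kappa)^3(1+12\theta\max_{i<j}\gamma_i)$, and
$\gamma_j\le2(1+\kappa)^3$ by induction. Finally,
$\E\Lambda_{j-2}\le1+\sum_{i\le j-2}\E\pi_i\Lambda_i\le1+5\theta\max_i\gamma_i$
and $\Lambda_{j-1}\le(1+\kappa)\Lambda_{j-2}$.
\end{proof}

We now define the kernels. Write $a_v^j(t)=a_v(Q_j(t))$, $g_j(t)=g(Q_j(t))$, and
$$b_j=\prod_{n_j<i\le j}\frac{U_i}\theta,\qquad c_j=b_j\frac{U_{j+1}}\theta.$$
Thus $b_j$ is the indicator that $Q_j(t)$ is active, divided by $q_j$. By
(\ref{n}), $c_j\ne0$ implies that both $Q_j(t)$ and $Q_{j+1}(t)$ are active. Put
$$H_j=W_jb_j\frac{a_2^j-a_{-2}^j}{4r_j},\qquad
D_j=W_jc_j\frac{a_2^ja_{-120}^{j+1}-a_{-2}^ja_{120}^{j+1}}{4r_j},\qquad
I_j=D_j-H_j+H_{j+1}.$$
Since $2r_j=120r_{j+1}$, the bumps of levels $j$ and $j+1$ cancel where
$D_j\ne0$.

Let $O_j$ be the complement of the union of the sets $\hat Q$ over the selected
$Q\in\D_j$. It omits at most five children of any cell of $\D_{j-1}$, so
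$\Pi_{j-1}\chi_{O_j}\ge1/2$. The operator
$$R_j\psi=\psi-\chi_{O_j}\frac{\Pi_{j-1}\psi}{\Pi_{j-1}\chi_{O_j}}$$
depends only on the variables $\xi_{j,z}$, changes $\psi$ only on $O_j$, and
satisfies
\begin{equation}\label{R}
\Pi_{j-1}R_j=0,\qquad|R_j\psi-\psi|\le2\Pi_{j-1}|\psi|.
\end{equation}
Let $m_j=R_j(M_j-1)$. Starting from $Z_{j_0}=0$, define
\begin{equation}\label{Z}
Z_{j+1}=Z_j(1+m_{j+1})+D_j+(R_jI_j-I_j),\qquad T_j=Z_j+H_j.
\end{equation}
Then $Z_j$ and $T_j$ are constant on the cells of $\D_j$ and $\G_j$-measurable,
and
\begin{equation}\label{incr}
T_{j+1}-T_j=Z_jm_{j+1}+R_jI_j.
\end{equation}

\begin{lemma}\label{supp}
Let $x\in\tau^{-1}\Omega$. Then
\begin{equation}\label{FT}
F_j(x,y)T_j(x,y)=W_jb_j\,(a_2^j+a_{-2}^j)/2,
\end{equation}
and $T_j(x,y)\ne0$ implies $|F(x',y)|\le C(d(x,x')^\rho+r_j)$ for all $x'\in X$.
\end{lemma}
\begin{proof}
We claim that if $Z_j(x,y)\ne0$, then $G_i(\cdot,y)=0$ on $B(x,\delta_i)$ for
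all $i\le j$, except possibly for one pair $i,i+1\le j$, for which
$G_i+G_{i+1}=0$ on $B(x,\delta_{i+1})$. We argue by induction, examining the
three terms of $Z_{j+1}$ in (\ref{Z}).

If $1+m_{j+1}\ne0$, then $M_{j+1}\ne0$, because the two agree off $O_{j+1}$ and
$M_{j+1}=1$ on $O_{j+1}$. So (\ref{mask}) handles the first term. The other two
terms contain the factor $W_j$, which is constant on the cells of $\D_{j-1}$;
this takes care of $i<j$. If $D_j\ne0$, then $G_j=\pm2r_j$ on $B(x,\delta_j)$
and $G_{j+1}=\mp2r_j$ on $B(x,\delta_{j+1})$. The last term vanishes off $O_j$.
On $O_j$ we have $M_j=M_{j+1}=1$, because active cells and their parents are
selected. The claim follows.

Similarly, $H_j\ne0$ implies $G_i=0$ on $B(x,\delta_i)$ for $i<j$, and
$G_j(x,y)=r_jg_j$. This gives (\ref{FT}). Since $|G_i|\le Cr_i$, it also gives
$|F(x',y)|\le Cr_i$ whenever $T_j(x,y)\neq0$, $i\le j$ and
$d(x,x')\le\delta_i$. The second assertion follows.
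\end{proof}

\begin{lemma}\label{orth}
If $t,t'\in\Omega_{j-1}$ lie in different cells of $\D_{j-1}$, then
$\E\big(R_jI_j(t)\,R_jI_j(t')\big)=0$.
\end{lemma}
\begin{proof}
The operator $R_j$ acts within the cells of $\D_{j-1}$. So it suffices to show
that $I_j(t)I_j(t')$ has mean zero when the variables $\xi_{j,z}$ are fixed.

The function $I_j(t)$ vanishes unless $Q_j(t)$ is selected, and then $M_j(t)$
is $1$ or $a_0^j(t)$. Hence $I_j(t)=W_j(t)P(t)$, where $P(t)$ is an odd
polynomial in the signs of $Q_j(t)$ and $Q_{j+1}(t)$, with coefficients
depending on $\xi$. By (\ref{walsh}) its linear part is
$$(c_j-b_j)\frac{g_j}{120r_j}+(b_{j+1}-c_j)\frac{g_{j+1}}{120r_{j+1}}.$$
Every other monomial has degree at least $3$, so contains two signs of one
cell. By (L3) it is orthogonal to $P(t')$. The same holds with $t$ and $t'$
interchanged. Integration of $W_j(t)W_j(t')$ over the signs gives
$$\Lambda=\prod_{j_0\le i<j}(1+\kappa\pi_i(t,t')),$$
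where $\pi_i(t,t')$ indicates that $t,t'\in\hat Q$ for some active $Q\in\D_i$.
It remains to prove that
\begin{equation}\label{two}
\Lambda\,(c_j-b_j)(t)\,(c_j-b_j)(t')\quad\text{and}\quad
\Lambda\,(b_{j+1}-c_j)(t)\,(b_{j+1}-c_j)(t')
\end{equation}
have conditional mean zero: the first when $Q_j(t),Q_j(t')$ lie on a common
line, and the second when $Q_{j+1}(t),Q_{j+1}(t')$ do.

In either case (L2) shows that $t$ and $t'$ differ in a colour of index at most
$j+2$. By (G2), $\pi_i(t,t')=0$ for $i\ge j/2$, so $\Lambda$ depends only on the
$\xi_{i,z}$ with $i<j/2$. In the first case $z_{j+1}(t)\ne z_{j+1}(t')$. The
factor $U_{j+1}(t)/\theta-1$ of $(c_j-b_j)(t)$ is therefore independent of all
the other factors in (\ref{two}), and it has mean zero. In the second case put
$n=n_{j+1}(t)=n_{j+1}(t')<j$. Then
$$(b_{j+1}-c_j)(t)=b_{j+1}(t)\Big(1-\prod_{n_j(t)<i\le n}U_i(t)/\theta\Big).$$
By (\ref{n}), only $i=n-1$ and $i=n$ can occur in this product, and for these
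$z_i(t)\ne z_i(t')$ by (L2). So the bracket is again a factor of mean zero,
independent of the rest.
\end{proof}

From now on a kernel also denotes the integral operator it defines from
$L_2(\tau^{-1}\Omega,\mu)$ to $L_2(Y_0)$, extended by zero to $L_2(\mu)$.

\begin{lemma}\label{bounded}
The operators $T_j$ are uniformly bounded and converge strongly.
\end{lemma}
\begin{proof}
All pointwise statements in this proof concern $t\in\Omega_{j-1}$. We have
$\E(D_j\mid\G_j)=H_j$ and $\E(H_{j+1}\mid\G_j)=\E(m_{j+1}\mid\G_j)=0$. By
(\ref{incr}), $T_jf$ is a martingale for every $f$.

Lemma~\ref{moment}, (\ref{q}) and (G1) show that the second moments of $H_j$,
$D_j$ and $H_{j+1}$ are at most $CN_j/q_j\le C/|Q_j(t)|$. By (\ref{R}), the same
bound holds for $R_jI_j$ and $R_jI_j-I_j$. Next,
$\E((M_{j+1}-1)^2\mid\G_j)\le3\theta\kappa$, so (\ref{R}) gives
$\E(m_{j+1}^2\mid\G_j)\le27\theta\kappa\le1$. From (\ref{Z}),
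$$(\E Z_{j+1}^2)^{1/2}\le\sqrt2\,(\E Z_j^2)^{1/2}+C|Q_j(t)|^{-1/2}.$$
Since $|Q_{j+1}(t)|\le|Q_j(t)|/10$, induction yields $\E Z_j^2\le C/|Q_j(t)|$.

Let $\psi$ be either summand in (\ref{incr}). We have just seen that
$\E\psi(t)^2\le C/|Q_{j-1}(t)|$. Moreover, $\E\psi(t)\psi(t')=0$ unless
$Q_{j-1}(t)$ and $Q_{j-1}(t')$ are equal or adjacent. For $R_jI_j$ this is
Lemma~\ref{orth}. For $Z_jm_{j+1}$ it follows from (L3): the value at $t$ is a
combination of the variables $a_0(Q)-1$, where $Q\in\D_{j+1}$ and $\hat Q$ meets
$Q_j(t)$, with coefficients independent of the signs of level $j+1$.

Finally, $\Pi_{j+1}\psi=\psi$ and $\Pi_{j-1}\psi=0$. Let $f$ vanish off
$\tau^{-1}\Omega$, and put $f_j=(\Pi_{j+1}-\Pi_{j-1})f$, which vanishes off
$\Omega_{j-1}$. Then
$$\E\Big|\int\psi f\,d\mu\Big|^2\le3\sum_{Q\in\D_{j-1}}\E\Big|\int_Q\psi f_j\Big|^2
\le C\sum_{Q\in\D_{j-1}}\frac1{|Q|}\Big(\int_Q|f_j|\Big)^2\le C\|f_j\|^2.$$
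As $\sum_j\|f_j\|^2\le2\|f\|^2$, the martingale $T_jf$ is bounded in $L_2$ by
$C\|f\|$.
\end{proof}

\begin{theorem}\label{example}
Let $X$ be a compact metric space, and let $\mu$ be a probability measure of
finite $2\rho$-energy carried by a compact monotone subset. Then there are a
compact space $Y$ with a finite measure $\nu$, a closed set
$E\subset X\times Y$, a real $F\in V(X,Y)$ satisfying (\ref{bp}), and a bounded
operator $T$ supported in $E$, such that
$$F\cdot T\ne0,\qquad F^2\cdot T=0.$$
The operator $F\cdot T$ has a real kernel $W$ with
$\sup_x\int W(x,y)^2d\nu(y)<\infty$. If $\rho<1$, then $F$ also satisfies
(\ref{hol}).
\end{theorem}
\begin{proof}
By Lemma~\ref{moment}, the martingale $W_j$ converges in
$L_2(\tau^{-1}\Omega\times Y_0)$ to a kernel $W$ with $\E W(x)=1$ and
$\E W(x)^2\le C$. By (\ref{mask}), $FW=0$ almost everywhere.

We show that the operators with kernels $F_jT_j$ tend to $W$ in norm. For large
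$j$ put $J=\lceil j/2\rceil$ and $\psi=F_jT_j-W_J$. By (\ref{FT}),
Lemma~\ref{moment} and (\ref{q}), $\E\psi(t)^2\le Cj^2$ on $\Omega$. Suppose that
$t,t'\in\Omega$ and $z_i(t)\ne z_i(t')$ for all $J\le i\le j$. By (G2) and (L3),
integration of $\psi(t)\psi(t')$ over the signs of levels $J,\dots,j$ leaves
$$W_J(t)W_J(t')\,(b_j(t)-1)(b_j(t')-1).$$
This has mean zero, since $b_j(t)$ is independent of the other factors. For
fixed $t$, the remaining $t'$ form a set of measure at most $j2^{-\ell_J}$.
Schur's test for $\psi^*\psi$ gives $\|\psi\|^2\le Cj^32^{-\ell_J}\to0$.

Choose $Y$ as in Lemma~\ref{inV}, so large that $W$ is not almost everywhere
zero on $\tau^{-1}\Omega\times Y$. Let $\nu=\P|_Y$, and let $T$ be the strong
limit of the $T_j$, followed by restriction to $Y$. Since $F_j\to F$ in
$V(X,Y)$, we obtain $F\cdot T=W\ne0$ and $F^2\cdot T=0$.

Let $E_j$ be the set of $(x,y)\in X\times Y$ such that
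$|F(x',y)|\le C(d(x,x')^\rho+r_j)$ for all $x'$, with $C$ from
Lemma~\ref{supp}. These compact sets decrease, and by that lemma each supports
$T$. Their intersection $E$ satisfies (\ref{bp}). A compact rectangle disjoint
from $E$ is disjoint from some $E_j$, so by regularity of the measures $E$
supports $T$.
\end{proof}

\section{A criterion for synthesis and for the Fuglede theorem}

\begin{theorem}\label{main}
Let $X$ be a compact metric space and $\rho>0$. Assume that $X$ is monotone, or
that $X\subset{\mathbb R}^N$ and $\rho<1/2$, or that the Hausdorff dimension of
$X$ is not $2\rho$. Then the following are equivalent:

(a) $X$ has zero $2\rho$-capacity;

(b) for every compact $Y$, closed $E\subset X\times Y$ and $F\in V(X,Y)$,
condition (\ref{bp}) implies $F\in J(E)$.

\noindent If moreover $\rho<1$ or $X$ is ultrametric, they are also equivalent
to each of the following, required for all $Y$, all $F\in V(X,Y)$ satisfying
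(\ref{hol}), all finite measures and all bounded $T$:

(c) $F$ admits spectral synthesis;

(d) $F\cdot T=0$ implies $\bar F\cdot T=0$;

(e) $\|F\cdot T\|_2=\|\bar F\cdot T\|_2$.
\end{theorem}
\begin{proof}
If $X$ is ultrametric, we may replace $d$ by $d^{2\rho}$ and $\rho$ by $1/2$.
So we assume $\rho<1$ when discussing (c)--(e). Corollary~\ref{BP} gives
(a)$\Rightarrow$(b), and $E=F^{-1}(0)$ gives (b)$\Rightarrow$(c).
Theorem~\ref{power} for the metric $d^\rho$ gives (a)$\Rightarrow$(e), and
clearly (e)$\Rightarrow$(d).

Suppose that (a) fails. We check that the conclusion of Theorem~\ref{example}
holds for some measure on $X$. For monotone $X$ this is immediate.

If the dimension is not $2\rho$, it exceeds $2\rho$ by Lemma~\ref{test}. Mendel
and Naor \cite{MN} proved that, for every $s<\dim_HX$, a compact metric space
$X$ has a closed subset of dimension greater than $s$ which is bi-Lipschitz
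equivalent to an ultrametric space. For $s=2\rho$ this subset is monotone and,
by Frostman's lemma \cite[Chapter~8]{Ma}, carries a probability measure of
finite $2\rho$-energy.

Let $X\subset{\mathbb R}^N$, $\rho<1/2$, and let $\mu$ have finite energy. The
mean of $|\langle e,v\rangle|^{-2\rho}$ over unit vectors $e$ is
$C|v|^{-2\rho}$. So $P\mu$ has finite energy for some orthogonal projection $P$
onto a line. Apply Theorem~\ref{example} to $PX$, pull $F$, $E$ and $W$ back by
$P$, and compose $T$ with the conditional expectation $L_2(\mu)\to L_2(P\mu)$.

In all cases (b) and (c) fail, by (\ref{crit}). To disprove (d) we use a
doubling device modelled on Shulman's counterexample \cite{S}. On
$X\times Y^2$ put $F'(x,y,y')=F(x,y)$ and $F''(x,y,y')=F(x,y')$. Define
$$(T'f)(y,y')=\big(T(W(\cdot,y')f)\big)(y),\qquad(T''f)(y,y')=(T'f)(y',y).$$
These operators are bounded because $\sup_x\int W^2d\nu<\infty$. Both
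$F'\cdot T'$ and $F''\cdot T''$ have the non-zero kernel $K=W(x,y)W(x,y')$,
whereas $F''\cdot T'=F'\cdot T''=0$ because $FW=0$. Hence
$$(F'+iF'')\cdot(T'+iT'')=0,\qquad(F'-iF'')\cdot(T'+iT'')=2K\ne0.$$
So (d) and (e) fail.
\end{proof}

\begin{cor}\label{log}
Let $\beta\ge0$ and $\omega(t)=t^{1/2}\log^\beta(e/t)$. Each of the properties
(c), (d), (e) holds for all $Y$ and all $F\in V([0,1],Y)$ with
$|F(x,y)-F(x',y)|\le C\omega(|x-x'|)$ if and only if $\beta\le1/2$.
\end{cor}
\begin{proof}
The function $\omega^{3/2}$ is comparable to a concave increasing function,
which defines a monotone metric on $[0,1]$. Apply Theorem~\ref{main} with
$\rho=2/3$. If $\beta>1/2$, Lebesgue measure has finite energy, since
$\int_0^1\omega^{-2}<\infty$. If $\beta\le1/2$, Lemma~\ref{test}(ii) applies
with $s=4/3$ and $N(r)\le Cr^{-4/3}\log(e/r)$.
\end{proof}

The results of \cite{ST2,ST3} on synthesis correspond to $\beta=0$. The next
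corollary shows that finiteness of the Hausdorff measure in them cannot be
replaced by the corresponding non-strict bound on the usual Hausdorff
dimension.

\begin{cor}
For each $n$ there are a compact metric space $X$ of Hausdorff dimension $2n$,
a function $F\in V(X,Y)$ which is Lipschitz in $x$ uniformly in $y$, and a
bounded $T$ such that $F^{n+1}\cdot T=0\ne F^n\cdot T$.
\end{cor}
\begin{proof}
Let $F_0$, $T_0$ be given by Theorem~\ref{example} in the setting of
Corollary~\ref{log} with $\beta=1$. Give $X=[0,1]^n$ a metric comparable to
$\max_i\omega(|x_i-x_i'|)$; its dimension is $2n$. For
$F(x,y)=\sum_iF_0(x_i,y_i)$ and $T=T_0^{\otimes n}$, the multinomial formula
gives $F^n\cdot T=n!\,(F_0\cdot T_0)^{\otimes n}$ and $F^{n+1}\cdot T=0$.
\end{proof}

All these examples have infinitely many coefficients, and the metric they
control is $d_\Delta$. We do not claim that zero capacity is necessary for
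finite families or for the $l_2$-metric, nor that it is necessary in
Theorem~\ref{power} when $n\ge2$.

\end{document}
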